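\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cont}{\mathfrak c}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Hom}{Hom}

\title{Pseudocompact Abelian groups without infinite compact subsets
and reflexive refinements in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in $ZFC$ that every pseudocompact Abelian group $G$ admits a
pseudocompact group topology in which all compact sets are finite.
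This answers a question of Dikranjan and Shakhmatov, which Galindo and
Macario had answered under the Singular Cardinal Hypothesis. The
topologies we construct are reflexive, and their supremum is the Bohr
topology of $G$. The latter fact confirms a conjecture of Comfort and
van~Mill. We also show that the new topology can be chosen
\textit{finer\/} than the original one if and only if none of the
subgroups $nG$ is both infinite and metrizable. It follows that every
pseudocompact group topology on an Abelian group has a reflexive
pseudocompact refinement. Three questions of Shakhmatov and Ya\~nez
are answered along the way.
\end{abstract}

\noindent{\it Keywords: }{\small Pseudocompact; Reflexive;
$h$-embedded subgroup; Refinement; Bohr topology; Selectively
pseudocompact; Singular Cardinal Hypothesis}

\section{Introduction}
Every infinite compact group contains non-trivial convergent
sequences, whereas an infinite pseudocompact group may have no
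infinite compact subsets at all. Dikranjan and Shakhmatov asked
whether the algebraic structure of a pseudocompact Abelian group can
ever force the presence of such subsets (see \cite{DS05} and
\cite[Question~25]{DS07}):
\begin{quote}
\textit{Does every pseudocompact Abelian group admit a pseudocompact
group topology with no infinite compact subsets?}
\end{quote}
The best previous result is due to Galindo and Macario \cite{GM}. They
gave a positive answer for groups satisfying certain cardinal
inequalities. This covers the groups of cardinality at most
$2^{2^\cont}$ and, under the Singular Cardinal Hypothesis ($SCH$), all
pseudocompact Abelian groups. The inequalities can fail even for
Boolean groups (see Remark~\ref{Rem:GS}). Later, Shakhmatov and
Ya\~nez \cite[Questions~6.1--6.3]{SY} asked for $ZFC$ versions of
several consequences of the Galindo--Macario theorem. The Abelian
groups that admit \textit{some\/} pseudocompact group topology have
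recently been described in \cite{DDS}.

A second line of research compares different pseudocompact topologies
on one group. Comfort and van~Mill \cite{CvM1} proved that every
non-metrizable pseudocompact Abelian group has a strictly finer
pseudocompact group topology. Refinements of maximal weight had been
found, for special classes of groups, by Comfort and Galindo
\cite{CG}. In \cite{CvM2}, Comfort and van~Mill conjectured that
\textit{the supremum of all pseudocompact group topologies on a
pseudocompact Abelian group $G$ is the Bohr topology of $G$}. They
verified this in a number of cases, among them torsion groups, groups
with $|G|\leq 2^\cont$, and groups with $r_0(G)=|G|=|G|^\om$. To our
knowledge, the general case has remained open.

In this article we answer the question of Dikranjan and Shakhmatov in
the affirmative and prove the conjecture of Comfort and van~Mill, both
in $ZFC$. We then determine exactly when the infinite compact subsets
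of a pseudocompact Abelian group can be destroyed by \textit{refining\/}
its topology.

The guiding idea comes from the work of Bruguera and Tkachenko
\cite{BT} (see also \cite{ACDT,GM,HM}). A precompact group and its
dual with the pointwise convergence topology play symmetric roles, and
a Baire category property of either group rules out infinite compact
sets in the other one. If this happens on both sides, the groups are
reflexive. Accordingly, we never examine compact sets. We construct a
group $H$ of characters of $G$ such that each of the groups $G$ and
$H$ induces a pseudocompact topology on the other.

The generators of $H$ have the form $u+w\circ\pi$, where $\pi$ maps
$G$ to a large direct sum. The term $u$ takes prescribed values on a
countable subgroup of $G$. The term $w\circ\pi$ vanishes on that
subgroup and makes the generators independent of each other. Two facts
allow us to carry this out for all groups. First, a set which supports
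$\sigma$ countably independent functions supports $\sigma^\om$ of them
(Lemma~\ref{Le:Ind}). This takes the place of $SCH$. Second, a
category argument modelled on \cite{CvM1} yields a single homomorphism
$\pi$ which maps \textit{every\/} closed $G_\delta$-subgroup of $G$
over the whole basis of the direct sum (Proposition~\ref{Prop:Key}).
This is what makes refinements possible.

Section~\ref{Sec:Dual} deals with groups that are pseudocompact
together with their duals, and Section~\ref{Sec:Aux} contains three
lemmas on sets and abstract groups. In Section~\ref{Sec:Main} we prove
Theorem~\ref{Th:Main}. The solutions to the problems mentioned above
are its Corollaries~\ref{Cor:DS}, \ref{Cor:CvM}, and~\ref{Cor:SY}.
Refinements are studied in Section~\ref{Sec:Ref}, where the principal
results are the characterization in Theorem~\ref{Th:Ref} and the
existence of reflexive refinements in Theorem~\ref{Th:Refl}.
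Section~\ref{Sec:Prob} lists some questions that we leave open.

\subsection{Notation and terminology}
Unless the contrary is stated, groups are Abelian and written
additively, and group topologies are Hausdorff. We put
$\T=\mathbb R/\Z$ and denote by $\|t\|$ the distance from $t\in\T$ to
zero. As usual, $\cont=2^\om$ and $w(G)$ is the weight of $G$. A group
$G$ is \textit{bounded\/} if $nG=\{0\}$ for some $n\geq1$.

A \textit{character\/} of $G$ is any homomorphism $G\to\T$. For a set
$S$ of characters, $S^\perp$ is the intersection of their kernels. If
a subgroup $H$ of $\Hom(G,\T)$ separates points of $G$, then $\tau_H$
is the topology on $G$ generated by $H$. The group of continuous
characters of a topological group $G$ is denoted by $G^\wedge$ when it
has the compact-open topology, and by $G_p^\wedge$ when it has the
topology of pointwise convergence. The group $G$ is
\textit{reflexive\/} if the evaluation map $G\to G^{\wedge\wedge}$ is
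a topological isomorphism.

We use the results of Comfort and Ross \cite{CR64,CR66} freely. The
precompact group topologies on $G$ are exactly the topologies
$\tau_H$. The continuous characters of $(G,\tau_H)$ are the elements
of $H$, and $w(G,\tau_H)=|H|$ if $G$ is infinite. In particular,
$G\cong(G_p^\wedge)_p^\wedge$ for every precompact group $G$.
Pseudocompact groups are precompact, and products of pseudocompact
groups are pseudocompact. The \textit{Bohr topology\/} of $G$ is
$\tau_H$ for $H=\Hom(G,\T)$.

A subgroup $C$ of a topological group $G$ is \textit{$h$-embedded\/}
if each character of $C$ extends to a continuous character of $G$. As
in \cite{GM}, we say that $G$ has \textit{property~$\sharp$\/} if all
its countable subgroups are $h$-embedded. A space is
\textit{selectively pseudocompact\/} if for any non-empty open sets
$U_n$, $n\in\om$, there are points $x_n\in U_n$ such that the sequence
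$(x_n)$ has an accumulation point.

Let $\sigma$ be an infinite cardinal. A subset of $\{0,1\}^\sigma$ is
\textit{$\om$-dense\/} if it projects onto every countable subproduct.
The least size of such a set is $m(\sigma)$ (see \cite{CEG}). The
points with countable support form an $\om$-dense set, so
\[
\cont\leq m(\sigma)\leq\sigma^\om .
\]

The following conventions let us treat bounded and unbounded groups
at once. A \textit{modulus\/} is either $0$ or a prime power
$p^{k+1}$, where $k\geq0$. Every integer divides $0$, and $0$ divides
only itself. For a modulus $q$, put $\T_q=\{t\in\T: qt=0\}$, so that
$\T_0=\T$. We define a group $R_q$, a vector space $V_q(G)$, and a
homomorphism $\theta_q\colon G\to V_q(G)$ by
\[
\begin{array}{llll}
R_q=\Q, & V_q(G)=G\otimes\Q, & \theta_q(x)=x\otimes1,
 & \mbox{if } q=0;\\[2pt]
R_q=\Z/q\Z, & V_q(G)=p^kG/qG, & \theta_q(x)=p^kx+qG,
 & \mbox{if } q=p^{k+1}.
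\end{array}
\]
The field of scalars is $\Q$ or $\Z/p\Z$, respectively. Every
homomorphism $G\to G'$ induces a linear map $V_q(G)\to V_q(G')$
compatible with $\theta_q$. For a subgroup $N$ of $G$, let $r_q(N,G)$
be the dimension of the span of $\theta_q(N)$ in $V_q(G)$, and put
$r_q(G)=r_q(G,G)$. Thus $r_0(G)$ is the torsion-free rank of $G$. The
direct sum of copies of $R_q$ indexed by a set $Y$ is $R_q^{(Y)}$, and
$e_y$ is its $y$th unit vector.

A family $\{x_i\}$ in $G$ is \textit{$q$-independent\/} if the family
$\{\theta_q(x_i)\}$ is linearly independent. Equivalently,
$\sum n_ix_i\in qG$ holds only if $q$ divides every $n_i$. We will
need the following extension property:
\begin{itemize}
\item[(E)] \textit{Every map from a $q$-independent subset of $G$ to
$R_q^{(Y)}$ extends to a homomorphism $G\to R_q^{(Y)}$.}
\end{itemize}
For $q=0$, this holds because $\Q^{(Y)}$ is divisible. For $q>0$, the
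given set freely generates a $\Z/q\Z$-submodule of $G/qG$, and free
$\Z/q\Z$-modules are injective. Our reference for Abelian groups is
\cite{Fu}.

\section{Pseudocompact groups with pseudocompact duals}\label{Sec:Dual}
Pseudocompactness will always be verified by means of the following
criterion from \cite{HM} (see also \cite[Theorem~2.1]{GM}).

\begin{theorem}[Hern\'andez--Macario]\label{Th:HM}
The group $(G,\tau_H)$ is pseudocompact if and only if for every
countable subgroup $B$ of $H$ and every character $\varphi$ of $B$,
there exists $x\in G$ such that $h(x)=\varphi(h)$ for all $h\in B$.
\end{theorem}

We say that such a point $x$ \textit{realizes\/} $\varphi$.
Interchanging $G$ and $H$, we see that a precompact group $G$ has
property~$\sharp$ exactly when $G_p^\wedge$ is pseudocompact.

The next fact is known from \cite{ACDT,GM}. We derive it from
\cite{BT} to display the symmetry on which our constructions rest.

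\begin{prop}\label{Prop:Sym}
A pseudocompact group $G$ with property~$\sharp$ has no infinite
compact subsets and is reflexive.
\end{prop}

\begin{proof}
By \cite[Theorem~2.7]{BT}, all compact subsets of $P_p^\wedge$ are
finite whenever $P$ is a precompact Baire group satisfying the open
refinement condition of that article. Every pseudocompact group $P$
meets these requirements (see \cite[Proposition~2.9 and the proof of
Corollary~2.10]{BT}). Taking $P=G$ and then $P=G_p^\wedge$, we find
that all compact subsets of $G_p^\wedge$ and of
$(G_p^\wedge)_p^\wedge\cong G$ are finite. Hence
$G^{\wedge\wedge}=(G_p^\wedge)_p^\wedge$, and $G$ is reflexive.
\end{proof}

Shakhmatov and Ya\~nez \cite{SY} proved the following statement for
Boolean groups, using algebraically independent sets. For arbitrary
groups we use an argument of the kind familiar from interpolation on
lacunary sequences.

\begin{prop}\label{Prop:Sel}
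An infinite precompact group $G$ with property~$\sharp$ is not
selectively pseudocompact.
\end{prop}

\begin{proof}
We choose by induction $h_n\in G^\wedge$ such that the open set
\[
U_n=\Big\{x\in G: \sum_{i<n}\|h_i(x)\|<2^{-n-4}
\mbox{ and } \|h_n(x)\|>1/4\Big\}
\]
is non-empty. This is possible since $G$ is not discrete. Indeed, the
first inequality holds at some point $z\neq0$, some continuous
character does not vanish at $z$, and a suitable multiple of it can
serve as $h_n$.

Let $x_n\in U_n$ for each $n\in\om$. Given $k\in\om$, choose
$\varepsilon_k,\varepsilon_{k-1},\ldots,\varepsilon_0\in\{0,1\}$, in
this order, so that
\[
\Big\|\sum_{i=n}^k\varepsilon_ih_i(x_n)\Big\|\geq1/8
\quad\mbox{for each } n\leq k.
\]
One of the two values of $\varepsilon_n$ works because the two
resulting sums differ by $h_n(x_n)$. The character
$g_k=\sum_{i\leq k}\varepsilon_ih_i$ then satisfies
$\|g_k(x_n)\|\geq1/16$ for all $n\leq k$. Let $g$ be an accumulation
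point of the sequence $(g_k)$ in the compact group
$\Hom(G,\T)\sub\T^G$. Then $\|g(x_n)\|\geq1/16$ for every $n$.

Suppose that $(x_n)$ accumulates at $x\in G$. For each $i$ we have
$h_i(x_n)\to0$, so $h_i(x)=0$. Hence $g_k(x)=0$ for all $k$, and
$g(x)=0$. By property~$\sharp$, the character $g$ is continuous on the
countable subgroup generated by $x$ and the points $x_n$. This is a
contradiction.
\end{proof}

\section{Independent functions and uniform groups}\label{Sec:Aux}
No group topologies occur in this section. Our first lemma says, in
effect, that $m(\sigma^\om)=m(\sigma)$. Its proof uses only the
classical fact that the branches of a tree are almost disjoint, and we
claim no priority for this equality.

\begin{lemma}\label{Le:Ind}
Let $q$ be a modulus, $\sigma$ an infinite cardinal, and $Y$, $I$ sets
with $|Y|=m(\sigma)$ and $|I|\leq\sigma^\om$. There exist functions
$f_i\colon Y\to\T_q$, $i\in I$, such that for every countable set
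$J\sub I$ and any elements $t_i\in\T_q$, $i\in J$, the set
\[
\{y\in Y: f_i(y)=t_i \mbox{ for all } i\in J\}
\]
is uncountable.
\end{lemma}

\begin{proof}
We can assume that $I$ is the set of all sequences
$b\colon\om\to\sigma$. The set $W=\sigma^{<\om}\times\om$ has
cardinality $\sigma$, so $\{0,1\}^W$ has an $\om$-dense subset $D$ of
size $m(\sigma)$. Identify $Y$ with $D\times\om_1$, fix a surjection
$s\colon\{0,1\}^\om\to\T_q$, and put
\[
f_b(d,\alpha)=s\Big(\big(\limsup_{n\to\infty}
d(b\res n,l)\big)_{l\in\om}\Big).
\]
Let $b_0,b_1,\ldots$ be a finite or infinite list of distinct elements
of $I$, and let $t_j=s(c_j)$ be the value prescribed for $f_{b_j}$,
where $c_j\in\{0,1\}^\om$. Choose $n_j$ such that
$b_j\res n_j\neq b_i\res n_j$ for all $i<j$. The countable sets
$\{b_j\res n: n\geq n_j\}$ are pairwise disjoint. Hence there is
$d\in D$ with $d(b_j\res n,l)=c_j(l)$ for all $j$, all $n\geq n_j$,
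and all $l\in\om$. Then $f_{b_j}(d,\alpha)=t_j$ for every $j$ and
every $\alpha<\om_1$.
\end{proof}

A group may have more than $\sigma^\om$ countable subgroups even when
$\sigma$ characters separate its points. Nevertheless, $\sigma^\om$
characters are enough to interpolate on all these subgroups.

\begin{lemma}\label{Le:Int}
Let $q$ be a modulus, $\sigma$ an infinite cardinal, and $S$ a subset
of $\Hom(G,\T_q)$ with $|S|\leq\sigma$. There is a set
$U\sub\Hom(G,\T_q)$ with $|U|\leq\sigma^\om$ such that
\begin{enumerate}
\item[{\rm (i)}] every $u\in U$ vanishes on $B^\perp$ for some
countable set $B\sub S$;
\item[{\rm (ii)}] if $C$ is a countable subgroup of $G$, then every
character of $C$ vanishing on $C\cap S^\perp$ extends to an element of
$U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\sub S$ be countable. The group $G/B^\perp$ embeds in $\T_q^B$,
so it has at most $\cont$ elements, and all its characters take values
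in $\T_q$. There are at most $\cont$ pairs $(D,\psi)$, where $D$ is a
countable subgroup of $G/B^\perp$ and $\psi$ is a character of $D$.
For each such pair, extend $\psi$ over $G/B^\perp$ and compose the
extension with the quotient map. Let $U$ consist of the characters of
$G$ obtained in this way, for all countable sets $B\sub S$. Then
$|U|\leq\sigma^\om\cdot\cont=\sigma^\om$, and (i) holds.

Given a countable subgroup $C$ of $G$, take a countable set $B\sub S$
with $C\cap B^\perp=C\cap S^\perp$. A character of $C$ vanishing on
this intersection is induced by a character of the image of $C$ in
$G/B^\perp$. This gives (ii).
\end{proof}

Let $q$ be a modulus. We call a group $A$ \textit{$q$-uniform\/} if
$A$ is infinite, $qA=\{0\}$, and $|nA|=|A|$ for every integer $n$ not
divisible by $q$. If $q=p^{k+1}$, then such a group satisfies
$r_q(A)=|p^kA|=|A|$. The next lemma is a variant of a decomposition
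due to Galindo and Macario. It will be applied to $G$ in
Section~\ref{Sec:Main} and to $G^\wedge$ in Section~\ref{Sec:Ref}.

\begin{lemma}\label{Le:Dec}
Every group $G$ can be written as
$G=F\oplus A_1\oplus\cdots\oplus A_r$, with $r\geq0$, in such a way
that $F$ is finite, each $A_j$ is $q_j$-uniform, the moduli $q_j$ are
distinct, and $|A_j|=|n_jG|$ for some integers $n_j\geq1$.
\end{lemma}

\begin{proof}
By \cite[Lemma~4.1]{GM}, $G$ is the direct sum of a bounded group and
a group $A$ satisfying $|nA|=|A|$ for all $n\geq1$. The group $A$ is
trivial or $0$-uniform. The bounded summand is a finite direct sum of
groups $R_q^{(Y)}$ with $q>0$, each of which is finite or $q$-uniform.
So $G=F\oplus A_1\oplus\cdots\oplus A_r$, where $F$ is finite and
$A_j$ is $q_j$-uniform. Take such a decomposition with $r$ minimal.

Suppose that $i\neq j$ and $q_j$ divides $q_i$. Then $|A_i|<|A_j|$,
since otherwise $A_i\oplus A_j$ would be $q_i$-uniform. In particular,
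the moduli are distinct.

If $q_j=0$, let $n_j$ be the product of the remaining moduli. If
$q_j=p^{k+1}$, let $n_j$ be the product of $p^k$ and all the moduli
$q_i$ not divisible by $p$. In both cases $q_j$ does not divide $n_j$,
so $|n_jA_j|=|A_j|$. For $i\neq j$, either $q_j$ divides $q_i$ and
$|A_i|<|A_j|$, or $q_i$ divides $n_j$ and $n_jA_i=\{0\}$. Therefore
$|n_jG|=|A_j|$.
\end{proof}

\section{Pseudocompact topologies without infinite compact
subsets}\label{Sec:Main}
We first carry out the construction for a single modulus. With the
Comfort--van~Mill conjecture in mind, we produce two topologies at a
time.

\begin{prop}\label{Prop:Two}
Let $q$ be a modulus, $\sigma$ an infinite cardinal, and $A$ a group
such that
\[
qA=\{0\},\qquad m(\sigma)\leq r_q(A),\qquad |A|\leq2^\sigma .
\]
For every set $\Psi$ of at most $\sigma^\om$ characters of $A$, there
are subgroups $H_0$ and $H_1$ of $\Hom(A,\T)$ such that
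$\Psi\sub H_0+H_1$ and both $\tau_{H_0}$ and $\tau_{H_1}$ are
pseudocompact group topologies with property~$\sharp$.
\end{prop}

\begin{proof}
All characters of $A$ take values in $\T_q$, and we can assume that
$0\in\Psi$. The divisible hull of $A$ has at most $2^\sigma$ elements,
so it embeds in the abstract group
$(\Q\oplus\Q/\Z)^{(2^\sigma)}\cong\T^\sigma$. Hence some set $S$ of at
most $\sigma$ characters separates points of $A$. Let $U$ be the set
given for $S$ by Lemma~\ref{Le:Int}.

Take a $q$-independent set $Y\sub A$ which is the union of disjoint
sets $Y_0$ and $Y_1$, each of size $m(\sigma)$. By (E), there is a
homomorphism $\pi\colon A\to R_q^{(Y)}$ with $\pi(y)=e_y$ for all
$y\in Y$. Let $I$ be the set of all triples $i=(u_i,E_i,\psi_i)$,
where $u_i\in U$, $E_i$ is a countable subset of $Y$, and
$\psi_i\in\Psi$. Since $m(\sigma)\leq\sigma^\om$, we have
$|I|\leq\sigma^\om$. Choose functions $f_i\colon Y\to\T_q$, $i\in I$,
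whose restrictions to each of the sets $Y_0$ and $Y_1$ are as in
Lemma~\ref{Le:Ind}.

For every $t\in\T_q$, some homomorphism $R_q\to\T_q$ sends $1$ to $t$.
So for each $i\in I$ we can define, one summand at a time, a
homomorphism $w_i\colon R_q^{(Y)}\to\T_q$ which vanishes on
$R_q^{(E_i)}$ and satisfies
\[
w_i(e_y)=f_i(y)-u_i(y)-\varepsilon\psi_i(y)
\quad\mbox{for }\varepsilon\in\{0,1\}\mbox{ and }
y\in Y_\varepsilon\sm E_i .
\]
For $\varepsilon\in\{0,1\}$, let $H_\varepsilon$ be the group
generated by the characters
\[
\chi_{i,\varepsilon}=u_i+\varepsilon\psi_i+w_i\circ\pi,\qquad i\in I.
\]
Since $\psi_i=\chi_{i,1}-\chi_{i,0}$, we have $\Psi\sub H_0+H_1$. Fix
$\varepsilon\in\{0,1\}$.

Let $\varphi$ be a character of a countable subgroup $C$ of $A$. Some
$u\in U$ extends $\varphi$, and $\pi(C)\sub R_q^{(E)}$ for some
countable set $E\sub Y$. For $i=(u,E,0)$, the character
$\chi_{i,\varepsilon}$ extends $\varphi$. Consequently,
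$H_\varepsilon$ separates points of $A$, and $\tau_{H_\varepsilon}$
has property~$\sharp$.

Now let $\varphi$ be a character of a countable subgroup $B$ of
$H_\varepsilon$. After enlarging $B$ and extending $\varphi$, we can
assume that $B$ is generated by $\{\chi_{i,\varepsilon}: i\in J\}$ for
a countable set $J\sub I$. The elements
$t_i=\varphi(\chi_{i,\varepsilon})$ lie in $\T_q$ because
$q\chi_{i,\varepsilon}=0$. By the choice of the functions $f_i$, there
is $y\in Y_\varepsilon\sm\bigcup_{i\in J}E_i$ with $f_i(y)=t_i$ for
all $i\in J$. Then $\chi_{i,\varepsilon}(y)=f_i(y)=t_i$ for $i\in J$,
so $y$ realizes $\varphi$. By Theorem~\ref{Th:HM}, the topology
$\tau_{H_\varepsilon}$ is pseudocompact.
\end{proof}

To apply the proposition, we need three known $ZFC$ restrictions on an
infinite pseudocompact group $P$:
\begin{enumerate}
\item[(P1)] $m(\sigma)\leq|P|\leq2^\sigma$ for some infinite cardinal
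$\sigma$ \cite[Lemma~2.7 and Theorem~3.3]{DS98};
\item[(P2)] if $P$ is a torsion group, then $P$ is bounded
\cite[7.4]{CRb};
\item[(P3)] if $P$ is not a torsion group and
$\sigma=\min_{n\geq1}w(nP)$, then $m(\sigma)\leq r_0(P)$
\cite[Theorem~1.18]{DG}.
\end{enumerate}

\begin{theorem}\label{Th:Main}
Let $G$ be a pseudocompact Abelian group and $\Psi$ a set of at most
$\cont$ characters of $G$, not necessarily continuous. Then $G$ admits
pseudocompact group topologies $\tau_0$ and $\tau_1$, both with
property~$\sharp$, such that every $\psi\in\Psi$ is continuous in the
supremum $\tau_0\vee\tau_1$.
\end{theorem}

\begin{proof}
Write the abstract group $G$ as $F\oplus A_1\oplus\cdots\oplus A_r$,
according to Lemma~\ref{Le:Dec}. We claim that each $A_j$ satisfies
the hypotheses of Proposition~\ref{Prop:Two} for $q=q_j$ and a
suitable $\sigma$.

If $q_j>0$, then $r_{q_j}(A_j)=|A_j|=|n_jG|$. The group $n_jG$ is a
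continuous image of $G$ and so is pseudocompact. Hence (P1) provides
$\sigma$.

If $q_j=0$, then $G$ is unbounded and, by (P2), is not a torsion
group. Choose $n\geq1$ for which the infinite cardinal $\sigma=w(nG)$
is least. The summands other than $A_j$ are bounded, so (P3) gives
$r_0(A_j)=r_0(G)\geq m(\sigma)$. In addition,
$|A_j|=|nA_j|\leq|nG|\leq2^\sigma$. This proves the claim.

Apply Proposition~\ref{Prop:Two} to $A_j$ and the restrictions to
$A_j$ of the elements of $\Psi$, and denote the resulting topologies
by $\tau_{j,0}$ and $\tau_{j,1}$. For $\varepsilon\in\{0,1\}$, let
$\tau_\varepsilon$ be the product of the discrete topology of $F$ and
the topologies $\tau_{j,\varepsilon}$. Then $\tau_\varepsilon$ is
pseudocompact. It has property~$\sharp$, since a countable subgroup of
$G$ lies in the sum of its projections to the summands, and a
character of this sum can be extended on each summand separately.
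Finally, every $\psi\in\Psi$ is the sum of a $\tau_0$-continuous and a
$\tau_1$-continuous character, because this is so on each summand.
\end{proof}

Combining the theorem with Proposition~\ref{Prop:Sym}, we obtain the
answer to the question of Dikranjan and Shakhmatov.

\begin{coro}\label{Cor:DS}
Every pseudocompact Abelian group admits a reflexive pseudocompact
group topology in which all compact subsets are finite.
\end{coro}

The conjecture of Comfort and van~Mill holds in a stronger form:

\begin{coro}\label{Cor:CvM}
The Bohr topology of a pseudocompact Abelian group $G$ is the supremum
of all pseudocompact group topologies on $G$. It is even the supremum
of those among them which are reflexive and have no infinite compact
subsets.
\end{coro}

\begin{proof}
Pseudocompact group topologies are precompact, so both suprema are
coarser than the Bohr topology. By Theorem~\ref{Th:Main} and
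Proposition~\ref{Prop:Sym}, every character of $G$ is continuous in
each of them.
\end{proof}

Our next corollary answers Questions~6.1, 6.2, and~6.3 of \cite{SY}
positively (finite groups being, of course, excluded).

\begin{coro}\label{Cor:SY}
Every infinite pseudocompact Abelian group admits a reflexive
pseudocompact group topology which is not selectively pseudocompact
and in which all separable pseudocompact subsets are finite.
\end{coro}

\begin{proof}
Take a pseudocompact group topology with property~$\sharp$, and apply
Propositions~\ref{Prop:Sym} and~\ref{Prop:Sel}. In a group with
property~$\sharp$, all separable pseudocompact subsets are finite by
\cite[Corollary~2.8]{SY}.
\end{proof}

Read on the other side of the duality, Theorem~\ref{Th:Main} becomes a
statement about compact groups.

\begin{coro}\label{Cor:Dense}
The following conditions are equivalent for a compact Abelian group
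$K$:
\begin{itemize}
\item[{\rm a)}] $K$ has a dense pseudocompact subgroup with
property~$\sharp$;
\item[{\rm b)}] $K$ has a dense subgroup with property~$\sharp$;
\item[{\rm c)}] the abstract group $K^\wedge$ admits a pseudocompact
group topology.
\end{itemize}
\end{coro}

\begin{proof}
Put $X=K^\wedge$ and identify $K$ with $\Hom(X,\T)$. A subgroup $D$ of
$K$ is dense iff it separates points of $X$. For such a subgroup,
Theorem~\ref{Th:HM} shows that $D$ has property~$\sharp$ iff
$(X,\tau_D)$ is pseudocompact, and that $D$ is pseudocompact iff
$(X,\tau_D)$ has property~$\sharp$. So b) implies c), and c) implies
a) by Theorem~\ref{Th:Main}. Trivially, a) implies b).
\end{proof}

\begin{remark}\label{Rem:GS}
For a Boolean group of cardinality $\alpha$, the sufficient condition
in \cite[Theorem~5.5]{GM} requires a cardinal $\kappa$ with
$\kappa^\om\leq\alpha\leq2^\kappa$. Using large cardinals, Gitik and
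Shelah \cite{GS} built a model in which $GCH$ holds below
$\aleph_\om$, $2^{\aleph_\om}=\aleph_{\om+2}$, and
$m(\aleph_\om)=\aleph_{\om+1}$. In that model there is no such
$\kappa$ for $\alpha=\aleph_{\om+1}$, since
$\aleph_\om^\om=\aleph_{\om+2}$. Yet Proposition~\ref{Prop:Two}
applies to the Boolean group of size $\aleph_{\om+1}$, with
$\sigma=\aleph_\om$.
\end{remark}

\section{Refinements of pseudocompact topologies}\label{Sec:Ref}
In Section~\ref{Sec:Main} the original topology of the group was
discarded. To keep it, we must make the new characters independent of
all the old ones as well.

For a pseudocompact group $G$, let $\Lambda(G)$ be the family of all
subgroups $B^\perp$, where $B$ is a countable subgroup of $G^\wedge$.
This family is closed under countable intersections. Each
$N\in\Lambda(G)$ satisfies $|G/N|\leq\cont$, because $G/B^\perp$
embeds in $\T^B$.

We begin by estimating the ranks of these subgroups. For $q=0$, the
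lemma is a local form of the result (P3) of Dikranjan and Giordano
Bruno.

\begin{lemma}\label{Le:Rank}
Let $G$ be a pseudocompact group such that $G^\wedge$ contains a
$q$-uniform subgroup $A$ of uncountable cardinality $\sigma$. Then
$r_q(N,G)\geq m(\sigma)$ for every $N\in\Lambda(G)$.
\end{lemma}

\begin{proof}
Let $N=B^\perp$, where $B$ is a countable subgroup of $G^\wedge$. It
suffices to find a map $\beta\colon N\to\{0,1\}^\sigma$ with
$\om$-dense image such that $\beta(x)$ depends only on $\theta_q(x)$.
Indeed, then $|\theta_q(N)|\geq m(\sigma)>\om$, and the dimension of
an uncountable vector space over a countable field equals its
cardinality.

\textit{Case 1: $q=p^{k+1}$.} The vector space $p^kA$ has dimension
$\sigma$. Choose $h_\alpha\in A$, for $\alpha<\sigma$, such that the
elements $p^kh_\alpha$ are linearly independent and their span meets
$B$ only in $0$. Put $\beta(x)(\alpha)=0$ if $h_\alpha(p^kx)=0$, and
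$\beta(x)(\alpha)=1$ otherwise. Each $h_\alpha$ vanishes on $qG$, so
$\beta(x)$ depends only on $\theta_q(x)$. For a countable set
$J\sub\sigma$, there are characters of
$B\oplus\bigoplus_{\alpha\in J}\langle p^kh_\alpha\rangle$ which
vanish on $B$ and take arbitrary values from $\T_p$ at the elements
$p^kh_\alpha$. By Theorem~\ref{Th:HM}, they are realized by points of
$N$. Hence $\beta(N)$ is $\om$-dense.

\textit{Case 2: $q=0$.} We define by recursion countable unbounded
subgroups $A_\alpha$ of $A$, for $\alpha<\sigma$, such that the sum
$B+\sum_{\alpha<\sigma}A_\alpha$ is direct. At step $\alpha$, the
group $P=B+\sum_{\gamma<\alpha}A_\gamma$ has cardinality less than
$\sigma$, so it embeds in a divisible group $D$ with $|D|<\sigma$.
Extend the embedding to a homomorphism $g\colon A+P\to D$ and put
$L=A\cap\ker g$. Then $L\cap P=\{0\}$ and $|A/L|<\sigma$. If
$nL=\{0\}$ for some $n\geq1$, then $nA$ is an image of $A/L$, contrary
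to $|nA|=\sigma$. So $L$ is unbounded, and we take for $A_\alpha$ a
countable unbounded subgroup of $L$.

Put $\beta(x)(\alpha)=0$ if $nx\in A_\alpha^\perp$ for some $n\geq1$,
and $\beta(x)(\alpha)=1$ otherwise. Adding a torsion element to $x$
does not change $\beta(x)$, so $\beta(x)$ depends only on
$\theta_0(x)$. Note that $\beta(x)(\alpha)=1$ exactly when evaluation
at $x$ is a character of $A_\alpha$ of infinite order. The compact
group $\Hom(A_\alpha,\T)$ is unbounded, so by (P2) it does contain
elements of infinite order. For a countable set $J\sub\sigma$, we can
prescribe a character of $B\oplus\bigoplus_{\alpha\in J}A_\alpha$ to
be zero on $B$ and, on each $A_\alpha$, to be zero or of infinite
order as we wish. Theorem~\ref{Th:HM} again shows that $\beta(N)$ is
$\om$-dense.
\end{proof}

The next lemma expresses the Baire property of the topology generated
by the $G_\delta$-subsets of a pseudocompact group. It is known (see
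\cite{CvM1}), and we include the short proof.

\begin{lemma}\label{Le:Baire}
Suppose that a pseudocompact group $G$ is the union of subgroups
$G_n$, $n\in\om$. Then there are $n\in\om$ and $M\in\Lambda(G)$ such
that $M\sub G_n+N$ for every $N\in\Lambda(G)$.
\end{lemma}

\begin{proof}
Assume the contrary. Starting with $x_0=0$ and $N_0=G$, we define a
decreasing sequence of cosets $x_n+N_n$, with $N_n\in\Lambda(G)$, such
that $x_{n+1}+N_{n+1}$ misses $G_n$. If $x_n+N_n$ misses $G_n$, we
keep this coset. Otherwise take $a\in G_n\cap(x_n+N_n)$. By our
assumption, there are $N\in\Lambda(G)$ and $z\in N_n\sm(G_n+N)$. Then
$x_{n+1}=a+z$ and $N_{n+1}=N_n\cap N$ are as required.

Write $N_n=B_n^\perp$, where the countable subgroups $B_n$ of
$G^\wedge$ increase. Since $x_{n+1}-x_n\in N_n$, the rule
$\varphi(h)=h(x_n)$, for $h\in B_n$, defines a character of
$\bigcup_nB_n$. A point realizing $\varphi$ lies in every coset
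$x_n+N_n$, hence in none of the groups $G_n$. This is impossible.
\end{proof}

We come to the main tool of the section. Its proof adapts the method
by which Comfort and van~Mill \cite{CvM1} found a proper dense
pseudocompact subgroup, namely, splitting a maximal independent set
and applying Lemma~\ref{Le:Baire}. We need a version that works for
every modulus and retains the full rank.

\begin{prop}\label{Prop:Key}
Let $G$ be a pseudocompact group, $q$ a modulus, and $Y$ an infinite
set such that $r_q(N,G)\geq|Y|$ for every $N\in\Lambda(G)$. Then there
is a homomorphism $\pi\colon G\to R_q^{(Y)}$ such that $e_y\in\pi(N)$
for all $y\in Y$ and all $N\in\Lambda(G)$.
\end{prop}

\begin{proof}
Choose a set $X\sub G$ which $\theta_q$ maps bijectively onto a basis
of $V_q(G)$. Clearly $|X|\geq|Y|$. By (E), there is a homomorphism
$g\colon G\to R_q^{(X)}$ with $g(x)=e_x$ for $x\in X$. For $Z\sub X$,
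let $g_Z\colon G\to R_q^{(Z)}$ be $g$ followed by the projection. The
linear map induced by $g_Z$ is the projection of $V_q(G)$ onto the
coordinates indexed by $Z$. Hence, for $N\in\Lambda(G)$, the cardinal
\[
d(N,Z)=r_q\big(g_Z(N),R_q^{(Z)}\big)
\]
is the dimension of the projection of the span of $\theta_q(N)$ onto
these coordinates.

Call $Z$ \textit{large\/} if $d(N,Z)\geq|Y|$ for all $N\in\Lambda(G)$.
The set $X$ is large, and no finite set is large. Since
\[
d(N\cap N',Z\cup Z')\leq d(N,Z)+d(N',Z'),
\]
a union of two sets is large only if one of them is.

We claim that there is a decreasing sequence of large sets $Z_n$ with
empty intersection. Suppose first that $|X|>\cont$. For
$N\in\Lambda(G)$ we have $|G/N|\leq\cont$, so the span of
$\theta_q(N)$ has codimension at most $\cont$ in $V_q(G)$. It follows
that $d(N,Z)=|X|$ whenever $|Z|=|X|$. Thus it is enough to split $X$
into disjoint sets $X_k$, $k\in\om$, of size $|X|$ and to put
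$Z_n=\bigcup_{k\geq n}X_k$.

Suppose now that $|X|\leq\cont$, and regard $X$ as a subset of
$\{0,1\}^\om$. By successive halving, we find $s\in\{0,1\}^\om$ such
that each set $\{x\in X: x\res n=s\res n\}$ is large. Removing the
point $s$ from these sets, we get the required sets $Z_n$. The claim
is proved.

Every element of $g(G)$ has finite support, so $G$ is the union of the
subgroups $\ker g_{Z_n}$. Lemma~\ref{Le:Baire} gives $n\in\om$ and
$M\in\Lambda(G)$ such that, for $Z=Z_n$,
\[
g_Z(M)\sub g_Z(N)\quad\mbox{for every } N\in\Lambda(G).
\]
As $Z$ is large, $g_Z(M)$ contains a family $\{b_y: y\in Y\}$ which is
$q$-independent in $R_q^{(Z)}$. By (E), some homomorphism
$\rho\colon R_q^{(Z)}\to R_q^{(Y)}$ sends each $b_y$ to $e_y$. Put
$\pi=\rho\circ g_Z$.
\end{proof}

We can now repeat the construction of Proposition~\ref{Prop:Two} over
a given topology.

\begin{prop}\label{Prop:Step}
Let $(G,\tau_H)$ be a pseudocompact group and $A$ a $q$-uniform
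subgroup of $H$ of uncountable cardinality $\sigma$. There is a group
$H'$ with $H\sub H'\sub\Hom(G,\T)$ such that
\begin{enumerate}
\item[{\rm (i)}] if $C$ is a countable subgroup of $G$, then every
character of $C$ vanishing on $C\cap A^\perp$ extends to an element of
$H'$;
\item[{\rm (ii)}] $\tau_{H'}$ is pseudocompact;
\item[{\rm (iii)}] $H'$ is the direct sum of $H$ and at most
$\sigma^\om$ copies of $\Z/q\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Throughout the proof, $\Lambda(G)$ refers to the topology $\tau_H$.
Let $U$ be the set given by Lemma~\ref{Le:Int} for $S=A$, and let $Y$
be a set of size $m(\sigma)$. In view of Lemma~\ref{Le:Rank}, there is
a homomorphism $\pi\colon G\to R_q^{(Y)}$ as in
Proposition~\ref{Prop:Key}.

Let $I$ be the set of all pairs $i=(u_i,E_i)$, where $u_i\in U$ and
$E_i$ is a countable subset of $Y$. Then $|I|\leq\sigma^\om$, so we
can take functions $f_i\colon Y\to\T_q$ as in Lemma~\ref{Le:Ind}. For
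$i\in I$, choose a homomorphism $w_i\colon R_q^{(Y)}\to\T_q$ which
vanishes on $R_q^{(E_i)}$ and satisfies $w_i(e_y)=f_i(y)$ for
$y\in Y\sm E_i$. Let $H'$ be generated by $H$ and the characters
\[
\chi_i=u_i+w_i\circ\pi,\qquad i\in I.
\]
Note that each $\chi_i$ takes values in $\T_q$.

A character of $C$ as in (i) extends to some $u\in U$, and
$\pi(C)\sub R_q^{(E)}$ for some countable set $E\sub Y$. Then
$\chi_{(u,E)}$ agrees with $u$ on $C$. This proves (i).

\smallskip\noindent
\textbf{Claim.} \textit{Let $\varphi$ be a character of a countable
subgroup $B$ of $H$, let $J\sub I$ be countable, and let $t_i\in\T_q$
for $i\in J$. Then some $x\in G$ realizes $\varphi$ and satisfies
$\chi_i(x)=t_i$ for all $i\in J$.}

\smallskip
Indeed, some $x_0\in G$ realizes $\varphi$ since $\tau_H$ is
pseudocompact. By Lemma~\ref{Le:Int}\,(i), there is $N\in\Lambda(G)$
such that $N\sub B^\perp$ and every $u_i$ with $i\in J$ vanishes on
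$N$. Choose $y\in Y\sm\bigcup_{i\in J}E_i$ such that
$f_i(y)=t_i-\chi_i(x_0)$ for all $i\in J$, and then choose $z\in N$
with $\pi(z)=e_y$. We have $h(z)=0$ for $h\in B$ and
$\chi_i(z)=w_i(e_y)=f_i(y)$ for $i\in J$. Hence $x=x_0+z$ is as
claimed.

\smallskip
Every character of a countable subgroup of $H'$ extends to a group of
the form $B+\langle\chi_i: i\in J\rangle$, with $B$ and $J$ as in the
Claim, and the extension sends each $\chi_i$ into $\T_q$. So the Claim
and Theorem~\ref{Th:HM} give (ii).

Finally, suppose that $h+\sum_{i\in J}n_i\chi_i=0$, where $h\in H$ and
$J$ is finite. The Claim, with $B=\langle h\rangle$ and $\varphi=0$,
shows that $\sum n_it_i=0$ for all choices of $t_i\in\T_q$. Therefore
$q$ divides every $n_i$, and $h=0$. This proves (iii).
\end{proof}

The following theorem shows that metrizable subgroups of the form $nG$
are the only obstacle to removing infinite compact sets by a
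refinement.

\begin{theorem}\label{Th:Ref}
The following conditions are equivalent for an infinite pseudocompact
Abelian group $G$:
\begin{itemize}
\item[{\rm a)}] $G$ has a finer pseudocompact group topology with
property~$\sharp$;
\item[{\rm b)}] $G$ has a finer reflexive pseudocompact group topology
without infinite compact subsets;
\item[{\rm c)}] $G$ has a finer pseudocompact group topology without
non-trivial convergent sequences;
\item[{\rm d)}] for every $n\geq1$, the subgroup $nG$ is either finite
or non-metrizable.
\end{itemize}
If these conditions hold, then the topology in {\rm a)} can be chosen
to have weight at most $w(G)^\om$ and, when $G$ is connected, to be
connected.
\end{theorem}

\begin{proof}
Proposition~\ref{Prop:Sym} shows that a) implies b), and clearly b)
implies c).

Let us deduce d) from c). Suppose that $nG$ is infinite and
metrizable, and let $\tau$ be a finer pseudocompact group topology on
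$G$. The subgroup $P=nG$ of $(G,\tau)$ is pseudocompact, and some
countable subgroup $B$ of $P^\wedge$ separates its points. If
$h\in P^\wedge\sm B$, then some character of $B+\langle h\rangle$
vanishes on $B$ but not at $h$. A point realizing it would be a
non-zero element of $B^\perp=\{0\}$. So $P^\wedge=B$, and $P$ is
metrizable. Being pseudocompact, $P$ is an infinite compact metrizable
group. Thus $(G,\tau)$ contains a non-trivial convergent sequence.

It remains to deduce a) from d). Put $H=G^\wedge$. The topology of
$nG$ is generated by the restrictions of the elements of $H$, and
$h\in H$ vanishes on $nG$ iff $nh=0$. Hence, as abstract groups,
\begin{equation}\label{Eq:n}
(nG)^\wedge\cong nH .
\end{equation}
So d) says that none of the groups $nH$ is countably infinite. Write
$H=F\oplus A_1\oplus\cdots\oplus A_r$ as in Lemma~\ref{Le:Dec}. Since
$|A_j|=|n_jH|$, every $A_j$ is uncountable. Put $H_0=H$ and, for
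$j=1,\ldots,r$, let $H_j$ be the group obtained by applying
Proposition~\ref{Prop:Step} to the pseudocompact group
$(G,\tau_{H_{j-1}})$ and the subgroup $A_j$ of $H_{j-1}$. The topology
$\tau=\tau_{H_r}$ is pseudocompact and finer than $\tau_H$.

Let $\varphi$ be a character of a countable subgroup $C$ of $G$, and
put $A_0=F$. Since $H$ separates points of $G$, the natural
homomorphism
\[
C\to\prod_{j=0}^r C/(C\cap A_j^\perp)
\]
is injective. Extending $\varphi$ over the product, we get
$\varphi=\varphi_0+\cdots+\varphi_r$, where $\varphi_j$ is a character
of $C$ vanishing on $C\cap A_j^\perp$. For $j\geq1$, the character
$\varphi_j$ extends to an element of $H_j\sub H_r$. Further,
$\varphi_0$ extends to a character of $G$ vanishing on $F^\perp$. This
extension is continuous because $F$ is a finite group, so that
$F^\perp$ is open. Thus $\tau$ has property~$\sharp$.

By Proposition~\ref{Prop:Step}\,(iii), we have
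$w(G,\tau)=|H_r|\leq|H|^\om=w(G)^\om$. The completion of a
pseudocompact group is its Stone--\v{C}ech compactification
\cite{CR66}, so such a group is connected iff its dual is
torsion-free. If $H$ is torsion-free, then $r=1$ and $q_1=0$, and
$H_1$ is torsion-free by the same item (iii).
\end{proof}

If $G$ is connected or torsion-free, then $w(nG)>\om$ for all $n\geq1$
as soon as $w(G)>\om$. In the connected case this follows from
(\ref{Eq:n}), since $G^\wedge$ is torsion-free. In the torsion-free
case, metrizability of $nG$ would give a countable group of continuous
characters separating points of $G$, and we saw in the above proof
that $G$ is then metrizable. We therefore have:

\begin{coro}\label{Cor:Conn}
Every non-metrizable pseudocompact Abelian group which is connected or
torsion-free has a finer pseudocompact group topology without infinite
compact subsets.
\end{coro}

If we ask for reflexivity alone, no condition on the group is needed.
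To see this, we use \cite[Theorem~2.6]{BCM}: a topological group whose
continuous characters separate points is reflexive provided that its
quotient by some compact subgroup is reflexive.

\begin{theorem}\label{Th:Refl}
Every pseudocompact Abelian group $G$ has a finer reflexive
pseudocompact group topology in which all compact subsets are
metrizable.
\end{theorem}

\begin{proof}
Put $H=G^\wedge$. The integers $k$ for which $kH$ is countable form a
subgroup $n\Z$ of $\Z$, where $n\geq0$. If $n=0$, then
Theorem~\ref{Th:Ref} applies to $G$, by (\ref{Eq:n}). If $n=1$, then
$G$ is compact and metrizable, and we keep its topology. So let
$n\geq2$.

By (\ref{Eq:n}), the pseudocompact group $K=nG$ is metrizable, hence
compact. The dual of $G/K$ is $H[n]=\{h\in H: nh=0\}$, a subgroup of
countable index in $H$. The group $kH[n]$ is trivial if $n$ divides
$k$. Otherwise it is uncountable, since it has countable index in
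$kH$. Hence $G/K$ is infinite and satisfies d) of
Theorem~\ref{Th:Ref}. It follows that there is a group $L\supseteq
H[n]$ of characters of $G/K$ such that $\tau_L$ is pseudocompact and
has property~$\sharp$.

Regard $L$ as a group of characters of $G$ vanishing on $K$, and put
$H'=H+L$. The topologies $\tau_{H'}$ and $\tau_H$ agree on $K$. The
elements of $H'$ vanishing on $K$ form the group $H[n]+L=L$. Therefore
the quotient of $(G,\tau_{H'})$ by $K$ is $(G/K,\tau_L)$, and
$H'/L\cong K^\wedge$.

Let $\varphi$ be a character of a countable subgroup $B$ of $H'$.
Since $\tau_L$ is pseudocompact, some $x\in G$ realizes the
restriction of $\varphi$ to $B\cap L$. The map
$h\mapsto\varphi(h)-h(x)$ induces a character of the subgroup
$B/(B\cap L)$ of $K^\wedge$. By Pontryagin duality for $K$, this
character is the evaluation at some $z\in K$. Then $x+z$ realizes
$\varphi$, so $\tau_{H'}$ is pseudocompact.

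By Proposition~\ref{Prop:Sym}, the group $(G/K,\tau_L)$ is reflexive
and its compact subsets are finite. Hence $(G,\tau_{H'})$ is reflexive
by the result of \cite{BCM} quoted above. Each of its compact subsets
is covered by finitely many cosets of $K$ and so is metrizable.
\end{proof}

\section{Open problems}\label{Sec:Prob}
By Proposition~\ref{Prop:Sel}, property~$\sharp$ is incompatible with
selective pseudocompactness in infinite groups. A different way of
excluding compact sets is therefore needed for the following problem.

\begin{problem}
Does every pseudocompact Abelian group admit a selectively
pseudocompact group topology without infinite compact subsets?
\end{problem}

For an unbounded group, the proof of Theorem~\ref{Th:Ref} adds
characters that map the group onto $\T$. It preserves connectedness,
but not zero-dimensionality.

\begin{problem}
Suppose that a zero-dimensional pseudocompact Abelian group satisfies
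condition {\rm d)} of Theorem~\ref{Th:Ref}. Does it have a finer
zero-dimensional pseudocompact group topology without infinite compact
subsets?
\end{problem}

All our arguments depend on characters, which leaves the
non-commutative case untouched.

\begin{problem}
Which pseudocompact groups, not necessarily Abelian, have a finer
pseudocompact group topology without infinite compact subsets?
\end{problem}

\end{document}
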